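\documentclass[12pt]{article}

\usepackage{amsthm,amssymb,mathtools,hyperref,fullpage}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bT}{{}^bT}
\newcommand{\bN}{{}^bN}
\newcommand{\bdelbar}{{}^b\overline\partial}
\newcommand{\B}{\mathcal{B}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\src}{\mathsf{s}}
\newcommand{\tgt}{\mathsf{t}}
\newcommand{\ov}{\overline}
\newcommand{\lt}{\overleftarrow}
\newcommand{\rt}{\overrightarrow}
\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}

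\title{The Newlander-Nirenberg theorem for complex \texorpdfstring{$b$}{b}-manifolds with corners and for Lie algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Barron and Francis proved that a complex $b$-structure on a manifold with boundary is locally standard. For manifolds with corners and generalized corners, Arg\"uz and Joyce proved that a complex $b$-structure satisfying a transversality condition is standard to infinite order along each stratum. We prove that it is standard on a full neighbourhood of each point, and that the $b$-Dolbeault complex is locally exact. Each of these conclusions is equivalent to transversality. More generally, we prove that any two complex structures on a Lie algebroid for which the isotropy Lie algebra at a point is totally real are isomorphic near that point. In particular, complex $b^m$-manifolds have a single local model for each $m$ and each dimension. Our proof uses weighted estimates in the style of H\"ormander and Kohn to construct holomorphic functions on a local Lie groupoid.
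\end{abstract}

\section{Introduction}

In this article ``smooth'' means $C^\infty$, the complexification of a real vector space or bundle $A$ is written $\C A$, and $\partial_{\ov z}\coloneqq\frac12(\partial_x+i\partial_y)$ when $z=x+iy$.

By the Newlander-Nirenberg theorem \cite{NN}, an involutive subbundle of $\C TM$ that is complementary to its conjugate is locally spanned by $\partial_{\ov z_1},\ldots,\partial_{\ov z_n}$ in suitable coordinates. When $M$ has a boundary, one can put Melrose's $b$-tangent bundle $\bT M$ \cite{Melrose} in the place of $TM$. Its sections are the vector fields tangent to $\partial M$. Following Mendoza \cite{Mendoza}, a \emph{complex $b$-structure} is an involutive subbundle $\bT^{0,1}M\subseteq\C\,\bT M$ complementary to its conjugate. Mendoza found a normal form for such structures up to errors vanishing to infinite order on $\partial M$. Barron and Francis removed the errors.

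\begin{thm}[\cite{BF}, Theorem~1.2]\label{BFthm}
Let $M$ be a $2n$-dimensional manifold with boundary carrying a complex $b$-structure. Near each boundary point there are coordinates $(x,\theta,z_2,\ldots,z_n)\in[0,\infty)\times\R\times\C^{n-1}$ in which $\bT^{0,1}M$ is spanned by $\frac12(x\partial_x+i\partial_\theta),\partial_{\ov z_2},\ldots,\partial_{\ov z_n}$.
\end{thm}

The same definition makes sense on manifolds with corners, and on Joyce's manifolds with generalized corners, or \emph{g-corners} \cite{Joyce}. Near a point $p$ of depth $k$, such a manifold is a product $X_Q\times\R^d$, where $X_Q$ is a $k$-dimensional space attached to a toric monoid $Q$. Its $b$-tangent bundle has a frame $V_1,\ldots,V_k,\partial_{y_1},\ldots,\partial_{y_d}$, and $V_1,\ldots,V_k$ span the \emph{$b$-normal space} $\bN_p$. Details are recalled in Section~\ref{sec:background}. For ordinary corners, $X_Q=[0,\infty)^k$ and $V_\alpha=x_\alpha\partial_{x_\alpha}$. We call a complex $b$-structure \emph{transverse at $p$} if
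\[ \bT^{0,1}_pM\cap\C\,\bN_p=0. \]
This is automatic when $k\le1$. The \emph{standard model} is $X_Q\times\R^k\times\C^{n-k}$ with $\bT^{0,1}$ spanned by:
\begin{equation}\label{model}
\begin{aligned}
&\tfrac12(V_\alpha+i\partial_{\theta_\alpha}) &\qquad& \alpha=1,\ldots,k\\
&\partial_{\ov z_j} && j=k+1,\ldots,n.
\end{aligned}
\end{equation}
Arg\"uz and Joyce \cite{AJ} introduced these structures, making transversality part of their definition, with a view to Kato-Nakayama spaces in log geometry. They proved the following formal result.

\begin{thm}[\cite{AJ}, Theorems~1.4 and 3.7]\label{AJthm}
Let $M$ be a manifold with g-corners carrying a complex $b$-structure that is transverse at every point. Near each point of depth $k$ there is a chart in which the structure agrees with \eqref{model} to infinite order along the depth $k$ stratum.
\end{thm}

Our main result replaces this formal agreement by equality, and identifies exactly when equality can be achieved.

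\begin{thm}\label{mainthm}
Let $M$ be a $2n$-dimensional manifold with g-corners carrying a complex $b$-structure, and let $p\in M$ have depth $k$. The following are equivalent:
\begin{enumerate}[(a)]
\item The structure is transverse at $p$.
\item One has $k\le n$, and there is a chart centered at $p$, with values in $X_Q\times\R^k\times\C^{n-k}$, in which \eqref{model} is a frame for $\bT^{0,1}M$.
\item For every $q\ge1$, every germ at $p$ of a smooth $\bdelbar$-closed $(0,q)$-form is $\bdelbar$ of a germ of a smooth $(0,q-1)$-form.
\end{enumerate}
\end{thm}

Thus the manifolds of \cite{AJ} can equally be defined by atlases modelled on \eqref{model}. Theorem~\ref{BFthm} is the case $k=1$ of (b).

The argument uses very little about the $b$-tangent bundle. A \emph{complex structure} on a Lie algebroid $A$ is an involutive subbundle $E\subseteq\C A$ with $\C A=E\oplus\ov E$; see \cite{IP}. We call it \emph{transverse at $p$} if $E_p\cap\C\g_p=0$, where the isotropy Lie algebra $\g_p$ is the kernel of the anchor at $p$. Equivalently, $\g_p$ is totally real. Barron and Francis remark in \cite[Section~5]{BFk} that it is unclear what involutivity implies about local normal forms in this generality. We prove the following.

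\begin{thm}\label{algthm}
Let $A$ be a Lie algebroid over a manifold without boundary, and let $E,E'$ be complex structures on $A$ that are transverse at a point $p$. Then there is a Lie algebroid isomorphism between the restrictions of $A$ to two neighbourhoods of $p$ that fixes $p$ and carries $E$ to $E'$.
\end{thm}

For $A=TM$ this is the classical Newlander-Nirenberg theorem. Another case concerns the complex $b^m$-manifolds of \cite{BFk} (written $b^k$ there), for which the sections of $A$ are locally generated by $x^m\partial_x$ and the remaining coordinate vector fields. The next statement confirms the expectation expressed in \cite[Section~6]{BFk}.

\begin{cor}\label{bmcor}
Let $m\ge1$ and let $M$ be a complex $b^m$-manifold of dimension $2n$. Near each point of the singular hypersurface there are coordinates $(x,\theta,z_2,\ldots,z_n)$ in which the structure is spanned by $\frac12(x^m\partial_x+i\partial_\theta),\partial_{\ov z_2},\ldots,\partial_{\ov z_n}$.
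\end{cor}

The proof in \cite{BF} passes to polar coordinates and appeals to Catlin's theorem \cite{Catlin}. It starts from an error that is flat along the whole boundary, whereas the error in Theorem~\ref{AJthm} is flat only along the deepest stratum. We take a different route and use none of these normal form results. Transversality says that a frame of $\bT^{0,1}M$ remains linearly independent when regarded as a system of ordinary vector fields. Such a system satisfies the commutator conditions under which H\"ormander \cite{Hor} proved $L^2$ existence theorems; see also \cite{JYY}. Our basic estimate is of his type. To obtain smooth solutions we adapt Kohn's method of large weights and successive approximation \cite{Kohn73,Kohn77}, together with elliptic regularization \cite{KN}.

Two further steps are needed. First, $X_Q$ is a singular subset of Euclidean space, and we have no involutive extension of the structure to the ambient space. We therefore invert a Laplacian on the ambient space, and prove by a second estimate, for a measure carried by $X_Q\times\R^d$, that the inverse restricts correctly. Second, holomorphic functions do not serve as coordinates on $M$. We construct them instead on a local Lie groupoid, where their common zero set is the graph of the desired isomorphism.

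The article is organized as follows. Section~\ref{sec:background} fixes notation and states the outside results we need. Section~\ref{sec:estimates} proves the estimates, and Section~\ref{sec:poincare} deduces a smooth Poincar\'e lemma. Section~\ref{sec:exist} constructs holomorphic functions with prescribed derivatives. Section~\ref{sec:alg} proves Theorem~\ref{algthm} and Corollary~\ref{bmcor}, and Section~\ref{sec:main} proves Theorem~\ref{mainthm}. Lastly, Section~\ref{sec:remarks} shows that nontransverse structures have moduli, and are not even determined by their Taylor series along a stratum.

\section{Background}\label{sec:background}

We begin with the local description of g-corners; see \cite[Section~3]{Joyce} or \cite[Section~2]{AJ}. A toric monoid $Q$ of rank $k$ is the set of points of $\Z^k$ in a $k$-dimensional rational polyhedral cone containing no line. Fix nonzero generators $\gamma_1,\ldots,\gamma_r$ of $Q$. We allow $Q=0$, with $k=r=0$.

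\begin{defn}
The \textbf{model corner} $X_Q$ is the set of monoid morphisms $x:Q\to([0,\infty),\cdot)$. It is embedded in $\R^r$ by the functions $x_\nu=x(\gamma_\nu)$.
\end{defn}

The set $X_Q$ is closed and semialgebraic, being cut out of $[0,\infty)^r$ by binomial equations. The group $\R^k$ acts on $\R^r$, preserving $X_Q$, by
\[ e^\sigma\cdot x\coloneqq\big(e^{\langle\gamma_1,\sigma\rangle}x_1,\ldots,e^{\langle\gamma_r,\sigma\rangle}x_r\big). \]
Let $V_1,\ldots,V_k$ be the generators of this action. They are commuting linear vector fields on $\R^r$. The interior $X_Q^\circ$ is the orbit of $\mathbf 1=(1,\ldots,1)$. It is a $k$-dimensional submanifold of $\R^r$ and is dense in $X_Q$.

\begin{ex}
For $Q=\N^k$ one obtains $X_Q=[0,\infty)^k$. The simplest g-corner that is not an ordinary corner is $\{x\in[0,\infty)^4:x_1x_2=x_3x_4\}$.
\end{ex}

From now on we write
\[ X=X_Q\times\R^d\subseteq\R^N,\qquad N=r+d,\qquad \xi=(x,y)\in\R^r\times\R^d. \]
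Each point of depth $k$ in a manifold with g-corners has a chart onto a neighbourhood of $0$ in some such $X$. Smooth functions on $X$ are locally restrictions of smooth functions on $\R^N$ \cite[Proposition~3.14]{Joyce}. The bundle $\bT X$ has the commuting frame $V_1,\ldots,V_k,\partial_{y_1},\ldots,\partial_{y_d}$, and is the ordinary tangent bundle over the interior. We say that a map between open subsets of $\R^N$ has \textbf{exponential form} if it is given by
\[ (x,y)\mapsto\big(e^{\beta(x,y)}\cdot x,\ \psi(x,y)\big) \]
with $\beta$ and $\psi$ smooth. If a map and its inverse both have exponential form, they restrict to diffeomorphisms of manifolds with g-corners between open subsets of $X$.

\begin{defn}
For $\Omega\subseteq\R^N$ open, $\B(\Omega)$ is the $C^\infty(\Omega,\C)$-module of vector fields generated by $V_1,\ldots,V_k,\partial_{y_1},\ldots,\partial_{y_d}$.
\end{defn}

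When $Q=0$, we have $X=\R^N$ and $\B(\Omega)$ consists of all vector fields. In general the flows of the generators preserve $X$. Hence, for $L\in\B(\Omega)$ and $u\in C^1(\Omega)$,
\begin{equation}\label{tangent}
u=0\text{ on }X\quad\Longrightarrow\quad Lu=0\text{ on }X.
\end{equation}
Here and below, ``on $X$'' means at those points of $X$ where the objects concerned are defined. The next lemma lets us integrate by parts on $X$.

\begin{lemma}\label{measure}
There is a positive measure $\mu$ on $\R^N$, finite on compact sets and with support $X$, having the following property. For every $L\in\B(\Omega)$ there is a smooth function $\omega$ on $\Omega$ such that $\int Lu\,d\mu=\int\omega u\,d\mu$ for all $u\in C^1_c(\Omega)$.
\end{lemma}

\begin{proof}
Put $\gamma=\gamma_1+\cdots+\gamma_r$ and
\[ \int u\,d\mu\coloneqq\int_{\R^k\times\R^d}u(e^\sigma\cdot\mathbf 1,y)\,e^{\langle\gamma,\sigma\rangle}\,d\sigma\,dy. \]
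If $e^\sigma\cdot\mathbf 1$ stays in a compact set, all the $\langle\gamma_\nu,\sigma\rangle$ are bounded above. Since the $\gamma_\nu$ span $\R^k$, this gives $\langle\gamma,\sigma\rangle\le C-c|\sigma|$ with $c>0$. So $\mu$ is finite on compact sets. Its support is $X$ because the interior is dense. Translation in $y$ preserves $\mu$, and the action of $e^\sigma$ multiplies it by a constant. Differentiating these facts proves the formula for the generators of $\B(\Omega)$. The Leibniz rule gives the general case.
\end{proof}

We need two results from the literature beyond standard elliptic theory. The first is due to Bierstone, Milman and Paw\l ucki.

\begin{thm}[\cite{BMP}, Theorem~1.6 and the comment following it]\label{BMP}
Let $X\subseteq\R^N$ be closed and semialgebraic. Suppose a function on $X$ is the restriction of a $C^l$ function on $\R^N$ for every finite $l$. Then it is the restriction of a smooth function on $\R^N$.
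\end{thm}

The second is that every Lie algebroid integrates to a local Lie groupoid. We state only the consequences that we use. Below, $\rt a$ is the right-invariant vector field of a section $a$, and $\lt a$ is its pushforward by inversion.

\begin{thm}[\cite{CF}, Corollary~5.1; see also \cite{CMS}]\label{groupoid}
Let $A$ be a Lie algebroid over a manifold $\Omega$, with anchor $\rho$. There is a manifold $G$ containing $\Omega$, with submersions $\src,\tgt:G\to\Omega$ that restrict to the identity on $\Omega$, and with bundle isomorphisms
\[ \src^*A\to\ker d\tgt,\quad a\mapsto\lt a\qquad\qquad \tgt^*A\to\ker d\src,\quad a\mapsto\rt a \]
such that, for all sections $a,b$ of $A$:
\begin{enumerate}[(i)]
\item $\lt a$ is $\src$-related to $\rho(a)$, and $\rt a$ is $\tgt$-related to $\rho(a)$,
\item $[\lt a,\lt b]=\lt{[a,b]}$, \ $[\rt a,\rt b]=\rt{[a,b]}$ \ and \ $[\lt a,\rt b]=0$,
\item $\lt a+\rt a=\rho(a)$ at the points of $\Omega$.
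\end{enumerate}
\end{thm}

Finally, we name the systems to which our analysis applies.

\begin{defn}\label{admissible}
Let $\Omega\subseteq\R^N$ be an open neighbourhood of $0$. Vector fields $L_1,\ldots,L_n\in\B(\Omega)$ form an \textbf{admissible system} if they are linearly independent at $0$, as vectors in $\C^N$, and there are smooth functions $a_{jl}^h,b_{jl}^h,c_{jl}^h$ on $\Omega$ with
\begin{align}
[L_j,\ov L_l]&=\textstyle\sum_h\big(a_{jl}^hL_h+b_{jl}^h\ov L_h\big)&&\text{on }\Omega,\label{mixed}\\
[L_j,L_l]&=\textstyle\sum_hc_{jl}^hL_h&&\text{on }X.\label{invol}
\end{align}
\end{defn}

Note that the rank of the span of all the $L_j$ and $\ov L_j$ may vary. We always shrink $\Omega$ so that the $L_j$ are independent at every point. A \textbf{$q$-form} is a function with values in $\Lambda^q\C^n$. Let $\varepsilon_j$ be exterior multiplication by the $j$th basis vector and let $\iota_j$ be its adjoint. Put
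\[ D\coloneqq\sum_j\varepsilon_jL_j-\tfrac12\sum_{j,l,h}c_{jl}^h\varepsilon_j\varepsilon_l\iota_h. \]
On the manifold $X_Q^\circ\times\R^d$ the $L_j$ frame an involutive subbundle of the complexified tangent bundle, and $D$ is the usual differential of that subbundle. By density,
\begin{equation}\label{Dsquared}
D^2u=0\text{ on }X\qquad\text{for every form $u$ of class }C^2.
\end{equation}
In general $D^2$ does not vanish away from $X$.

\section{Weighted estimates}\label{sec:estimates}

In this section we fix an admissible system and prove an a priori estimate, Proposition~\ref{apriori}, for a weighted Laplacian. We first choose the weight. Define
\[ H_{jl}\coloneqq L_j\ov L_l+\ov L_lL_j+\sum_h\big(a_{jl}^hL_h-b_{jl}^h\ov L_h\big). \]
At the origin, $H_{jl}|\xi|^2=4\sum_\nu(L_j\xi_\nu)\ov{(L_l\xi_\nu)}$. This matrix is positive definite because the $L_j(0)$ are independent. So there are $c>0$ and $0<R_0\le1$, with $\ov B_{R_0}\subseteq\Omega$, such that $\Re\sum(H_{jl}|\xi|^2)\zeta_j\ov\zeta_l\ge c|\zeta|^2$ on $\ov B_{R_0}$ for all $\zeta\in\C^n$. Here $B_R$ is the open ball of radius $R$ about $0$.

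Fix $0<R\le R_0$, and on $B=B_R$ put
\[ \delta\coloneqq R^2-|\xi|^2\in(0,1],\qquad\varphi\coloneqq1/\delta. \]
The chain rule gives $H_{jl}\varphi=\delta^{-2}H_{jl}|\xi|^2+4\delta^{-3}(L_j\delta)\ov{(L_l\delta)}$. Therefore
\begin{equation}\label{levi}
\Re\sum_{j,l}(H_{jl}\varphi)\zeta_j\ov\zeta_l\ge c\,\delta^{-2}|\zeta|^2.
\end{equation}

For parameters $t\ge1$ and $0\le\epsilon\le1$ we introduce the operators:
\begin{align*}
Z_j&\coloneqq L_j+t(L_j\varphi)& D_t&\coloneqq e^{-t\varphi}De^{t\varphi}& W_\nu&\coloneqq t^{-1}\delta^2\partial_{\xi_\nu}\\
Z_j'&\coloneqq-\ov L_j+t(\ov L_j\varphi)& D_t'&\coloneqq\textstyle\sum_j\iota_jZ_j'& \Box_\epsilon&\coloneqq D_tD_t'+D_t'D_t-\epsilon^2\textstyle\sum_\nu W_\nu^2.
\end{align*}
We write $\Box=\Box_0$. Norms, inner products and formal adjoints are taken in $L^2(B,\m)$, in one of two settings:
\begin{enumerate}[(I)]
\item $\m$ is Lebesgue measure and $0\le\epsilon\le1$,
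\item $\m$ is the measure $\mu$ of Lemma~\ref{measure} and $\epsilon=0$.
\end{enumerate}
In this section, constants are independent of $t$ and $\epsilon$, and $O(1)$ denotes multiplication by a matrix function bounded by such a constant. In both settings, $Z_j^*-Z_j'$ is a smooth function on $\ov B$ that does not depend on $t$. Also $D_t=\sum\varepsilon_jZ_j+O(1)$. We factor $\Box_\epsilon=P'P$, where
\begin{align*}
Pu&\coloneqq(D_tu,\ D_t'u,\ \epsilon W_1u,\ldots,\epsilon W_Nu)\\
P'(v,w,z_1,\ldots,z_N)&\coloneqq D_t'v+D_tw-\epsilon\textstyle\sum_\nu W_\nu z_\nu.
\end{align*}
In both settings,
\begin{equation}\label{adjoint}
(P')^*=P+O(1).
\end{equation}

\begin{lemma}\label{basic}
There is $c_1>0$ such that, in either setting, for all large $t$ and all forms $u\in C^2_c(B)$ of degree $q\ge1$,
\[ \|Pu\|^2\ge c_1t\|u/\delta\|^2+\epsilon^2\sum_\nu\|W_\nu u\|^2. \]
\end{lemma}

\begin{proof}
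Put $u_j=\iota_ju$, so that $\sum|u_j|^2=q|u|^2$. The relations $\iota_l\varepsilon_j+\varepsilon_j\iota_l=\delta_{jl}$ and integration by parts give
\begin{equation}\label{identity}
\Big\|\sum_j\varepsilon_jZ_ju\Big\|^2+\Big\|\sum_jZ_j^*u_j\Big\|^2=\sum_j\|Z_ju\|^2+\sum_{j,l}\big\langle[Z_j,Z_l^*]u_l,u_j\big\rangle.
\end{equation}
We have $[Z_j,Z_l']=-[L_j,\ov L_l]+t(L_j\ov L_l+\ov L_lL_j)\varphi$. Insert \eqref{mixed}, and substitute $L_h=Z_h-t(L_h\varphi)$ and $\ov L_h=-Z_h'+t(\ov L_h\varphi)$. The result is
\[ [Z_j,Z_l^*]=t(H_{jl}\varphi)-\sum_ha_{jl}^hZ_h+\sum_hb_{jl}^hZ_h^*+O(1). \]
By \eqref{levi}, the first term contributes at least $ct\|u/\delta\|^2$ to the real part of \eqref{identity}. After moving $Z_h^*$ to the other side of the inner product, the remaining terms contribute at most $C\|u\|(\|u\|+\sum\|Z_hu\|)$ in absolute value. Hence \eqref{identity} is at least $ct\|u/\delta\|^2-C\|u\|^2$. The two operators on its left side are $D_t+O(1)$ and $D_t'+O(1)$, so
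\[ \|D_tu\|^2+\|D_t'u\|^2\ge\tfrac12ct\|u/\delta\|^2-C\|u\|^2. \]
Since $\delta\le1$, the last term is absorbed when $t$ is large.
\end{proof}

To control derivatives in all directions, let $J_mv$ be the tuple of all $W_{\nu_1}\cdots W_{\nu_l}v$ with $0\le l\le m$. The operators $P$ and $P'$ act on tuples componentwise.

\begin{lemma}\label{commute}
For each $m$ there are smooth matrix functions $\Gamma,\Gamma'$ on $B$, with $|\Gamma|+|\Gamma'|\le C_m/\delta$, such that $J_mP=(P+\Gamma)J_m$ and $J_mP'=(P'+\Gamma')J_m$.
\end{lemma}

\begin{proof}
Call a function \emph{tame} if it is $\delta^{-1}$ times a polynomial in $t^{-1}$ and $\epsilon$ with coefficients smooth on $\ov B$. For a function $f$ and a vector field $L=\sum\ell_\kappa\partial_{\xi_\kappa}$, both smooth on $\ov B$, we compute:
\begin{align*}
[W_\nu,L]&=\textstyle\sum_\kappa(\partial_{\xi_\nu}\ell_\kappa)W_\kappa-2\delta^{-1}(L\delta)W_\nu\\
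W_\nu(tL\varphi)&=-\partial_{\xi_\nu}(L\delta)+2\delta^{-1}(\partial_{\xi_\nu}\delta)(L\delta)\\
[W_\nu,W_\kappa]&=2t^{-1}\delta\big((\partial_{\xi_\nu}\delta)W_\kappa-(\partial_{\xi_\kappa}\delta)W_\nu\big)\\
W_\nu(f/\delta)&=t^{-1}\big(\delta\,\partial_{\xi_\nu}f-f\,\partial_{\xi_\nu}\delta\big).
\end{align*}
The last line shows that $W_\nu$ preserves tame functions. Together, these formulae show that $[W_\nu,P]$ is a combination of $1,W_1,\ldots,W_N$ with tame matrix coefficients. For a word $W_I$ in the $W_\nu$ we have
\[ [W_\nu W_I,P]=W_\nu[W_I,P]+[W_\nu,P]W_I. \]
By induction, $[W_I,P]$ is a combination, with tame coefficients, of words no longer than $W_I$. The same argument applies to $P'$.
\end{proof}

We can now prove the main estimate. Its hypothesis allows polynomial growth at $\partial B$, and this will take the place of a boundary condition.

\begin{propn}\label{apriori}
Given integers $m\ge0$ and $K\ge1$, the following holds in both settings for all sufficiently large $t$, uniformly in $\epsilon$. If $v\in C^{m+2}(B)$ is a form of degree at least $1$ and $\delta^{K-1}J_mv\in L^2(\m)$, then
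\begin{equation}\label{aprioriest}
\|\delta^{-1}J_mv\|^2+\epsilon^2\sum_\nu\|W_\nu J_mv\|^2\le\|\delta J_m\Box_\epsilon v\|^2.
\end{equation}
In particular, if also $\Box_\epsilon v=0$ on the support of $\m$, then $v=0$ there.
\end{propn}

\begin{proof}
Put $Y=J_mv$ and let $0\le\eta\le1$ belong to $C_c^\infty(B)$. By Lemma~\ref{commute}, $J_m\Box_\epsilon v=(P'+\Gamma')(P+\Gamma)Y$. By \eqref{adjoint}, $(P'+\Gamma')^*=P+\Gamma''$ with $|\Gamma''|\le C_m/\delta$. Hence
\begin{align*}
\langle J_m\Box_\epsilon v,\eta^2Y\rangle&=\big\langle(P+\Gamma)Y,(P+\Gamma'')(\eta^2Y)\big\rangle\\
&=\big\langle P(\eta Y)+\mathcal E_1,\ P(\eta Y)+\mathcal E_2\big\rangle,
\end{align*}
where $|\mathcal E_1|+|\mathcal E_2|\le C_m(\eta/\delta+|d\eta|)|Y|$. Take real parts and use the Cauchy-Schwarz inequality to get
\begin{equation}\label{cutoffest}
\|P(\eta Y)\|^2\le\|\delta J_m\Box_\epsilon v\|^2+C_m\|\eta Y/\delta\|^2+C_m\big\||d\eta|\,Y\big\|^2.
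\end{equation}

Fix a smooth $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $s,s'>0$ take
\[ \eta=\chi(\delta/s)\,\eta_0,\qquad\eta_0=\Big(\frac{\delta}{\delta+s'}\Big)^K. \]
Then $|d\eta|\le CK\eta/\delta+C(\eta_0/\delta)\mathbf 1_{\{\delta\le2s\}}$, with $C$ independent of $s$ and $s'$. Apply Lemma~\ref{basic} to the left side of \eqref{cutoffest}. Once $t$ is large in terms of $m$ and $K$, we obtain
\[ \|\eta Y/\delta\|^2+\epsilon^2\sum_\nu\|W_\nu(\eta Y)\|^2\le\|\delta J_m\Box_\epsilon v\|^2+C_m\int_{\{\delta\le2s\}}|\eta_0Y/\delta|^2\,d\m. \]
By hypothesis $\eta_0Y/\delta\in L^2(\m)$, so the last term tends to $0$ as $s\to0$. Letting $s\to0$ and then $s'\to0$, Fatou's lemma gives \eqref{aprioriest}. The final assertion is the case $m=0$.
\end{proof}

\section{The smooth Poincar\'e lemma}\label{sec:poincare}

The purpose of this section is to prove the following.

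\begin{thm}\label{poincare}
Fix an admissible system and let $q\ge1$. If $f$ is a smooth $q$-form near $0$ with $Df=0$ on $X$, then there is a smooth $(q-1)$-form $u$ near $0$ with $Du=f$ on $X$.
\end{thm}

We first construct solution operators of finite regularity. Put $m_0\coloneqq\lfloor N/2\rfloor+4$, so that the Sobolev space $H^l$ of a ball embeds in $C^{l-m_0+3}$ of its closure for $l\ge m_0$.

\begin{propn}\label{finite}
Let $0<R'<R\le R_0$, $m\ge m_0$ and $q\ge1$. There is a linear map $T$, from $q$-forms in $C^{m_0}(\ov B_R)$ to $(q-1)$-forms in $C^2(\ov B_{R'})$, such that:
\begin{enumerate}[(i)]
\item $T:C^l(\ov B_R)\to C^{l-m_0+2}(\ov B_{R'})$ is bounded for $m_0\le l\le m$,
\item if $f=0$ on $X\cap B_R$, then $Tf=0$ on $X$,
\item if $Df=0$ on $X\cap B_R$, then $DTf=f$ on $X$.
\end{enumerate}
\end{propn}

\begin{proof}
Let $B=B_R$ and $K=2m_0+3$. Fix $t$ so large that Lemma~\ref{basic} holds, that Proposition~\ref{apriori} holds for this $K$ and all orders up to $m$, and that $\Re\langle Pu,(P')^*u\rangle\ge\frac12\|Pu\|^2$ for $q$-forms $u\in C_c^\infty(B)$. The last requirement can be met by \eqref{adjoint} and Lemma~\ref{basic}. Constants may now depend on $t$, but not on $\epsilon$. Write $F=e^{-t\varphi}f$. Since $e^{-t\varphi}$ vanishes to infinite order on $\partial B$, we have $\|\delta J_lF\|\le C\|f\|_{C^l}$.

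We begin in setting (I), with $f$ smooth on $\ov B$ and $\epsilon>0$. Apply the Lax-Milgram lemma to the form $\langle Pu,(P')^*u'\rangle$ on the completion of $C_c^\infty(B)$ in the norm $\|Pu\|$. It gives $v_\epsilon\in L^2$ with $\Box_\epsilon v_\epsilon=F$ in the sense of distributions. The second order part of $\Box_\epsilon$ is that of the scalar operator $-\sum L_j\ov L_j-\epsilon^2\sum W_\nu^2$, which is elliptic in $B$. So $v_\epsilon$ is smooth in $B$.

We claim that $v_\epsilon$ satisfies \eqref{aprioriest} at every order $l\le m$. Proposition~\ref{apriori} applies at order $0$ because $v_\epsilon\in L^2$. If the estimate holds at order $l<m$, then $J_{l+1}v_\epsilon\in L^2$ because $\epsilon>0$, and so the proposition applies at order $l+1$. This proves the claim. A weak limit as $\epsilon\to0$ gives $v$ with
\begin{equation}\label{vsol}
\Box v=F,\qquad\|J_lv\|\le C\|f\|_{C^l}
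\end{equation}
for all $l\le m$. If $f$ is only of class $C^l$, with $m_0\le l\le m$, we approximate it in $C^l(\ov B)$ by smooth forms and take another weak limit. This gives \eqref{vsol} for that $l$.

For $|\kappa|\le m_0$, the derivative $\delta^{2|\kappa|}\partial^\kappa v$ is a combination of the entries of $J_{m_0}v$ with bounded coefficients. It follows that $\delta^{2m_0}v\in H^{m_0}(B)\subseteq C^3(\ov B)$. In particular,
\begin{equation}\label{growth}
v\in C^3(B),\qquad\delta^{K-1}v\text{ and }\delta^{K-1}D_tv\text{ are bounded}.
\end{equation}
By the last assertion of Proposition~\ref{apriori} in setting (I), $v$ is the only solution of $\Box v=F$ with these properties. So $v$ depends linearly on $f$ and does not depend on $l$. Define
\[ Tf\coloneqq e^{t\varphi}D_t'v\quad\text{restricted to }\ov B_{R'}. \]
Statement (i) follows from \eqref{vsol} and Sobolev embedding.

We now pass to setting (II). Since $\mu(B)$ is finite, \eqref{growth} allows us to apply Proposition~\ref{apriori}, at order $0$, to both $v$ and $D_tv$. If $f=0$ on $X$, then $\Box v=0$ on $X$, and hence $v=0$ on $X$. By \eqref{tangent}, this proves (ii).

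Suppose instead that $Df=0$ on $X$. We have
\[ \Box D_tv-D_t\Box v=D_t'D_t^2v-D_t^2D_t'v, \]
and the right side vanishes on $X$ by \eqref{tangent} and \eqref{Dsquared}. Thus $\Box(D_tv)=D_tF=e^{-t\varphi}Df=0$ on $X$. It follows that $D_tv=0$ on $X$, and then that $D_t'D_tv=0$ on $X$. The equation $\Box v=F$ therefore reduces to $D_tD_t'v=F$ on $X$, which is (iii).
\end{proof}

The operator $T$ depends on $m$, so an approximation argument is needed to reach $C^\infty$.

\begin{proof}[Proof of Theorem~\ref{poincare}]
Choose strictly decreasing radii $R_l\le R_0$, for $l>m_0$, with limit $R_\infty>0$. Take them so small that $f$ is smooth on the corresponding closed balls. We construct forms $u_l\in C^l(\ov B_{R_l})$ and $w_l\in C^{l-m_0+1}(\ov B_{R_{l+1}})$ such that
\[ Du_l=f\text{ on }X,\qquad u_{l+1}-u_l=w_l\text{ on }X,\qquad\|w_l\|_{C^{l-m_0+1}}\le2^{-l}. \]
Proposition~\ref{finite}, applied on a slightly larger ball, provides the first $u_l$. Given $u_l$, let $T$ be the operator of that proposition for the radii $R_{l+1}<R_l$ and for $m=l+m_0$. For a smooth form $\tilde u$ on $\ov B_{R_l}$, put
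\[ u_{l+1}\coloneqq\tilde u+T(f-D\tilde u),\qquad w_l\coloneqq\tilde u-u_l+TD(u_l-\tilde u). \]
By (i), $u_{l+1}$ is of class $C^{l+1}$. By \eqref{Dsquared} and (iii), $Du_{l+1}=f$ on $X$. The difference $u_{l+1}-u_l-w_l$ equals $T(f-Du_l)$, which vanishes on $X$ by (ii). Finally, (i) gives $\|w_l\|_{C^{l-m_0+1}}\le C\|\tilde u-u_l\|_{C^l}$. This is at most $2^{-l}$ for a suitable $\tilde u$, which completes the induction.

For each $l$, the series $U_l=u_l+\sum_{j\ge l}w_j$ converges in $C^{l-m_0+1}(\ov B_{R_\infty})$. Its restriction to $X$ does not depend on $l$. By \eqref{tangent}, each $Dw_j$ vanishes on $X\cap B_{R_\infty}$, so $DU_l=f$ there. Multiply the $U_l$ by a fixed smooth cutoff that is supported in $B_{R_\infty}$ and equals $1$ near $0$. Theorem~\ref{BMP} then gives a smooth form $u$ agreeing with them on $X$ near $0$. By \eqref{tangent} again, $Du=f$ on $X$ near $0$.
\end{proof}

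\section{Existence of holomorphic functions}\label{sec:exist}

We next solve the homogeneous equations with prescribed first derivatives. The rescaling below is the one in H\"ormander's proof of the classical theorem \cite[Section~5.7]{HorBook}, adapted to $X$. We treat the scale as an additional variable, so that no uniform estimates are required.

\begin{thm}\label{exist}
Let $L_1,\ldots,L_n$ be an admissible system. Let $\ell$ be a complex-valued real-linear function of $y$ with $(L_j\ell)(0)=0$ for all $j$. Then there is a smooth function $h$ near $0\in\R^N$ such that $L_jh=0$ on $X$ for all $j$, $h(0)=0$, and $\partial_{y_\nu}h(0)=\partial_{y_\nu}\ell$ for all $\nu$.
\end{thm}

\begin{proof}
The cone of $Q$ contains no line, so there is $\sigma\in\Z^k$ with $n_\nu\coloneqq\langle\gamma_\nu,\sigma\rangle\ge1$ for all $\nu$. For $s\in\R$, put
\[ S_s(x,y)\coloneqq(s^{2n_1}x_1,\ldots,s^{2n_r}x_r,\ sy). \]
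For $s\ne0$ this is a linear automorphism that preserves $X$ and each $V_\alpha$. Write $L_j=\sum A_{j\alpha}V_\alpha+\sum B_{j\nu}\partial_{y_\nu}$ with smooth coefficients, and define
\[ \widetilde L_j\coloneqq s\sum_\alpha(A_{j\alpha}\circ S_s)V_\alpha+\sum_\nu(B_{j\nu}\circ S_s)\partial_{y_\nu}. \]
These are smooth vector fields near the origin of $\R^N\times\R_s$. On a slice $s\ne0$ they equal $s\,S_s^*L_j$.

They form an admissible system for $X\times\R=X_Q\times\R^{d+1}$. Indeed, $\widetilde L_j(0,0)=L_j(0)$, since the $V_\alpha$ vanish at $x=0$. The relations \eqref{mixed} and \eqref{invol} hold with coefficients $s\,a_{jl}^h\circ S_s$, $s\,b_{jl}^h\circ S_s$ and $s\,c_{jl}^h\circ S_s$. This is clear for $s\ne0$ and follows for $s=0$ by continuity. Let $\widetilde D$ be the associated differential.

The functions $\widetilde L_j\ell=(L_j\ell)\circ S_s$ vanish when $s=0$. Hence $\widetilde D\ell=sf$ for a smooth $1$-form $f$. On $X\times\R$ we have $s\widetilde Df=\widetilde D^2\ell=0$, and so $\widetilde Df=0$ there. Theorem~\ref{poincare} gives a smooth function $u$ with $\widetilde Du=f$ on $X\times\R$ near the origin. For small $s\ne0$, the function
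\[ h_s\coloneqq s\big(\ell-s\,u(\cdot,s)\big)\circ S_s^{-1} \]
is defined near $0$ and is annihilated on $X$ by every $L_j$. Moreover,
\[ \partial_{y_\nu}h_s(0)=\partial_{y_\nu}\ell-s\,\partial_{y_\nu}u(0,s)\longrightarrow\partial_{y_\nu}\ell\qquad(s\to0). \]
The vectors $(\partial_{y_\nu}h(0))_\nu$ arising from germs of solutions form a linear subspace of $\C^d$. This subspace is closed, so it contains $(\partial_{y_\nu}\ell)_\nu$. Subtracting a constant arranges that $h(0)=0$.
\end{proof}

\section{The Newlander-Nirenberg theorem for Lie algebroids}\label{sec:alg}

In this section we prove a version of Theorem~\ref{algthm} relative to $X$. Theorem~\ref{algthm} itself is the case $Q=0$.

\begin{thm}\label{relative}
Let $A$ be a Lie algebroid of rank $2n$ over a neighbourhood $\Omega$ of $0\in\R^N$ whose anchor $\rho$ maps sections into $\B(\Omega)$. Let $\g=\ker\rho_0\subseteq A_0$. Let $E,E'\subseteq\C A$ be subbundles, each of which:
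\begin{enumerate}[(i)]
\item is complementary to its conjugate,
\item contains, at the points of $X$, the bracket of any two of its sections,
\item meets $\C\g$ only in $0$.
\end{enumerate}
Then there is a Lie algebroid isomorphism $\Phi$ between the restrictions of $A$ to two neighbourhoods of $0$, covering a diffeomorphism $\phi$ with $\phi(0)=0$, such that $\Phi(E)=E'$ over $X$. Both $\phi$ and $\phi^{-1}$ have exponential form.
\end{thm}

\begin{proof}
Let $G$ be as in Theorem~\ref{groupoid}. We work near the point $e\in G$ corresponding to $0\in\Omega$. Choose coordinates $(\xi,w)\in\R^N\times\R^{2n}$ on a product of balls about $e$, such that $\src(\xi,w)=\xi$ and $\Omega$ is given by $w=0$.

\medskip\noindent\emph{Step 1: the target map.} Each $\partial_{w_j}$ lies in $\ker d\src$, so it is a smooth combination of fields $\rt a$. By the hypothesis on $\rho$, the $x$-component of $d\tgt(\partial_{w_j})$ is $\sum_\alpha\beta_{j\alpha}V_\alpha\circ\tgt$ for some smooth $\R^k$-valued function $\beta_j$. Integrating this linear differential equation along $\tau\mapsto(\xi,\tau w)$ shows that the $x$-component of $\tgt(x,y,w)$ is
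\begin{equation}\label{target}
e^{\beta(\xi,w)}\cdot x,\qquad\text{where }\beta(\xi,w)=\int_0^1\sum_jw_j\beta_j(\xi,\tau w)\,d\tau.
\end{equation}
In particular, $\src^{-1}(X)$ and $\tgt^{-1}(X)$ both coincide near $e$ with $\widehat X\coloneqq X_Q\times\R^{d+2n}$.

\medskip\noindent\emph{Step 2: an admissible system on $G$.} For $a,b\in\C A_0$, we claim that
\begin{equation}\label{kernel}
\lt a+\rt b=0\text{ at }e\quad\Longleftrightarrow\quad a=b\in\C\g.
\end{equation}
Indeed, applying $d\src$ to the equation on the left gives $\rho(a)=0$. Whenever $\rho(a)=0$, Theorem~\ref{groupoid}(iii) gives $\lt a=-\rt a$ at $e$. Both implications follow.

Choose frames $a_1,\ldots,a_n$ of $E$ and $b_1,\ldots,b_n$ of $E'$. Then
\begin{equation}\label{system}
\lt{a_1},\ldots,\lt{a_n},\ \rt{b_1},\ldots,\rt{b_n}
\end{equation}
is an admissible system for $\widehat X$. To see this, note that $\lt{a_j}$ is $\rho(a_j)$ plus a combination of the $\partial_w$, while $\rt{b_j}$ is a combination of the $\partial_w$. So these fields lie in the module $\B$ for $\widehat X$. They are independent at $e$ by \eqref{kernel} and (iii). In view of Theorem~\ref{groupoid}(ii), condition \eqref{mixed} follows from (i), and condition \eqref{invol} follows from (ii) and Step~1.

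\medskip\noindent\emph{Step 3: holomorphic functions on $G$.} By (iii), $\C\g$ injects into each of the $n$-dimensional spaces $\C A_0/E_0$ and $\C A_0/E'_0$. We can therefore choose complex-linear surjections $\lambda,\lambda':\C A_0\to\C^n$ with
\[ \ker\lambda=E_0,\qquad\ker\lambda'=E'_0,\qquad\lambda|_{\C\g}=\lambda'|_{\C\g}. \]
By (i), each restricts to a real-linear isomorphism $A_0\to\C^n$. By \eqref{kernel}, the rule $\lt a+\rt b\mapsto\lambda(a)-\lambda'(b)$ is a well-defined linear map on a subspace of $\C T_eG$. It annihilates the vectors \eqref{system}. Its domain lies in the span of the $\partial_y$ and $\partial_w$, because the $V_\alpha$ vanish at $e$. Extend it linearly to that span and apply Theorem~\ref{exist} to each component. We obtain a smooth $\C^n$-valued function $h$ near $e$ that is annihilated on $\widehat X$ by the fields \eqref{system}, with
\[ h(e)=0,\qquad dh_e(\lt a)=\lambda(a),\qquad dh_e(\rt b)=-\lambda'(b). \]

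\medskip\noindent\emph{Step 4: the isomorphism.} At $e$, and hence near $e$, the differential $dh$ maps each of the real spaces $\ker d\src$ and $\ker d\tgt$ isomorphically onto $\C^n$. So $\Sigma\coloneqq h^{-1}(0)$ is a submanifold near $e$, which $\src$ and $\tgt$ map diffeomorphically onto neighbourhoods of $0$. Put $\phi\coloneqq\tgt\circ(\src|_\Sigma)^{-1}$. By \eqref{target}, $\phi$ and $\phi^{-1}$ have exponential form. For $g\in\Sigma$, define a linear isomorphism $\Phi:A_{\src(g)}\to A_{\tgt(g)}$ by
\begin{equation}\label{Phi}
dh_g(\lt a)+dh_g(\rt{\Phi a})=0.
\end{equation}
This is a smooth bundle isomorphism over $\phi$.

For a section $a$, write $a'=\Phi\circ a\circ\phi^{-1}$. It is the unique section for which $\lt a+\rt{a'}$ is tangent to $\Sigma$. This vector field is $\src$-related to $\rho(a)$ and $\tgt$-related to $\rho(a')$, so $\phi_*\rho(a)=\rho(a')$. For two sections $a$ and $b$, the field
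\[ \big[\lt a+\rt{a'},\ \lt b+\rt{b'}\big]=\lt{[a,b]}+\rt{[a',b']} \]
is again tangent to $\Sigma$, so $[a,b]'=[a',b']$. Thus $\Phi$ is an isomorphism of Lie algebroids.

Finally, let $g\in\Sigma\cap\widehat X$. The complex-linear maps $a\mapsto dh_g(\lt a)$ and $b\mapsto dh_g(\rt b)$ are onto $\C^n$ and annihilate $E_{\src(g)}$ and $E'_{\tgt(g)}$ respectively. By counting dimensions, these spaces are their kernels. Equation \eqref{Phi} extends to complex $a$ by linearity, and shows that $\Phi(E_{\src(g)})=E'_{\tgt(g)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{bmcor}]
By the definition in \cite{BFk}, there are local coordinates centered at the given point in which the $b^m$-tangent bundle $A$ is framed by $x^m\partial_x$ and the remaining coordinate fields. The isotropy algebra at that point is a real line. Its complexification is spanned by a real vector, which cannot lie in a subspace complementary to its conjugate. So every complex structure on $A$ is transverse there. Apply Theorem~\ref{algthm} to the given structure and to the one in the statement. Since $\Phi$ intertwines the anchors, $\phi$ is the required change of coordinates.
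\end{proof}

\begin{rmk}
Taking $Q=\N$ in Theorem~\ref{relative} gives the same conclusion for $b^m$-structures defined only on the half space $x\ge0$.
\end{rmk}

\section{Proof of the main result}\label{sec:main}

We now prove Theorem~\ref{mainthm}. We may assume that $M$ is a neighbourhood of $p=0$ in $X=X_Q\times\R^d$, where $k+d=2n$. Let $A$ be the trivial Lie algebroid over $\R^N$ having a commuting frame that the anchor sends to $V_1,\ldots,V_k,\partial_{y_1},\ldots,\partial_{y_d}$. Then $A|_X=\bT X$ and $\g=\bN_p$.

Choose a frame for $\bT^{0,1}M$ and extend its coefficients smoothly to a neighbourhood $\Omega$ of $0$ in $\R^N$. After shrinking $\Omega$, we obtain a frame for a subbundle $E\subseteq\C A$ satisfying (i) and (ii) of Theorem~\ref{relative}. Let $L_1,\ldots,L_n\in\B(\Omega)$ be its image under the anchor.

\begin{proof}[Proof that (a) and (b) are equivalent]
Assume (a). Then $\C\g$ injects into $\C A_0/E_0$, so $k\le n$. Identify $\R^d$ with $\R^k\times\C^{n-k}$, and let $E'\subseteq\C A$ be defined by the formulae \eqref{model}. It is involutive, and it is transverse at $0$ because the images of these sections under the anchor are independent there. Theorem~\ref{relative} provides $\Phi$ and $\phi$. Since $\phi$ and $\phi^{-1}$ have exponential form, $\phi$ restricts to a diffeomorphism of manifolds with g-corners between neighbourhoods of $0$ in $X$. Over the interior of $X$, the anchor identifies $A$ with the tangent bundle and $\Phi$ with the derivative of $\phi$. By continuity, $\Phi|_X$ is the map induced by $\phi$ on $\bT X$. It carries $\bT^{0,1}M$ to the span of \eqref{model}, which proves (b).

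Conversely, diffeomorphisms preserve $b$-normal spaces and the standard model is transverse. So (b) implies (a).
\end{proof}

\begin{proof}[Proof that (a) and (c) are equivalent]
Assume (a). Then $L_1(0),\ldots,L_n(0)$ are independent. Conditions \eqref{mixed} and \eqref{invol} follow from (i) and (ii) of Theorem~\ref{relative}, so the $L_j$ form an admissible system. In the dual frame, the restriction of $D$ to $X$ is the operator $\bdelbar$ on $(0,q)$-forms. Every smooth form on $X$ extends locally to $\R^N$, so (c) follows from Theorem~\ref{poincare}.

Conversely, assume (c). Let $\vartheta_1,\ldots,\vartheta_k$ be the $b$-forms dual to $V_1,\ldots,V_k$ in the standard frame of $\bT X$. They are closed because that frame commutes, so their restrictions to $\bT^{0,1}M$ are $\bdelbar$-closed. By (c), these restrictions equal $\bdelbar u_\alpha$ for smooth functions $u_\alpha$ near $p$. Suppose that $v=\sum c_\alpha V_\alpha$ belongs to $\bT^{0,1}_pM$. The $V_\alpha$ vanish at $p$ as vector fields, so
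\[ c_\alpha=\vartheta_\alpha(v)=(vu_\alpha)(p)=0 \]
for every $\alpha$. This proves (a), and completes the proof of Theorem~\ref{mainthm}.
\end{proof}

\section{Remarks on nontransverse structures}\label{sec:remarks}

Theorem~\ref{mainthm} shows that a nontransverse structure is never standard. One might still hope for a short list of other models, or for a general principle that formal equivalence along a stratum implies smooth equivalence. We show that both hopes fail, already for ordinary corners.

At a point of depth $2$, the basis $x_1\partial_{x_1},x_2\partial_{x_2}$ of the $b$-normal space is independent of coordinates up to its order. This is because a change of coordinates permutes the boundary defining functions and multiplies them by positive functions. Suppose a complex $b$-structure is not transverse at such a point. Its intersection with $\C\,\bN_p$ contains no nonzero real vector, so it is a line spanned by
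\[ x_1\partial_{x_1}+\tau x_2\partial_{x_2},\qquad\tau\in\C\setminus\R. \]
The set $\{\tau,1/\tau\}$ is then an isomorphism invariant, which we call the \textbf{modulus} at that point.

\begin{ex}
For $\tau\in\C\setminus\R$, the fields $x_1\partial_{x_1}+\tau x_2\partial_{x_2},\partial_{\ov z_2},\ldots,\partial_{\ov z_n}$ span a complex $b$-structure on $[0,\infty)^2\times\C^{n-1}$ whose modulus at the origin is $\{\tau,1/\tau\}$. So there are uncountably many pairwise nonisomorphic germs in every dimension $2n\ge2$. In particular, transversality cannot be dropped from Theorem~\ref{algthm}, as one sees by using the same formulae on $\R^2\times\C^{n-1}$.
\end{ex}

\begin{propn}
There are two complex $b$-structures near the origin of $[0,\infty)^3\times\R$ that agree to infinite order along the stratum through the origin, but whose germs at the origin are not isomorphic.
\end{propn}

\begin{proof}
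Use coordinates $(x_1,x_2,x_3,\theta)$ with $|\theta|<\pi/4$. Put $f=\exp(-e^{-i\theta}/x_3)$ for $x_3>0$, and $f=0$ for $x_3=0$. This is the flat $b$-holomorphic function of \cite[Section~2]{BF}. It is smooth and satisfies $|f|<1$. For $c\in\{0,\frac12\}$, define:
\begin{align*}
L_1&\coloneqq x_1\partial_{x_1}+(i+cf)\,x_2\partial_{x_2}\\
L_2&\coloneqq x_3\partial_{x_3}+i\partial_\theta.
\end{align*}
Since $L_2f=0$, these fields commute. Since $i+cf$ is never real, they span a complex $b$-structure. The two structures agree to infinite order along $x_3=0$, which contains the stratum through the origin.

Both structures are transverse at the depth $2$ points with $x_3=0$. At the remaining depth $2$ points, where $x_1=x_2=0$, the modulus is given by $\tau=i+cf$. For $c=0$ it is always $\{i,-i\}$. For $c=\frac12$ it differs from $\{i,-i\}$ at every point $(0,0,x_3,0)$ with $x_3>0$. Such points occur arbitrarily near the origin, so the germs are not isomorphic.
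\end{proof}

Thus transversality is essential for the passage from Theorem~\ref{AJthm} to Theorem~\ref{mainthm}, and not only for the formal normal form. We do not attempt to classify nontransverse structures. We also note that Theorem~\ref{algthm} is a uniqueness statement: it does not say which Lie algebroids admit a transverse complex structure.

\end{document}
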